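\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{The basin of the two dimensional heteroclinic attractor in the generalized Lotka-Volterra system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\maketitle

\begin{abstract}
\noindent Afraimovich, Moses and Young found in the generalized Lotka-Volterra system a surface $\Gamma$, made of $p$ saddles and their two dimensional unstable manifolds, which attracts nearby trajectories when the saddles are dissipative. We prove a global version of their theorem. In a system of $p$ modes with equal growth rates, dissipativity implies that $\Gamma$ attracts Lebesgue almost every trajectory. Off an algebraic hypersurface of parameters, asymptotic stability of $\Gamma$ already implies this. For arbitrary growth rates we obtain the same conclusion from one explicit inequality at each equilibrium, and we show that the constant in this inequality is optimal. If $K$ is the ratio of the largest growth rate to the smallest, saddle values above $1+3K(K-1)$ suffice, while no threshold below $K(K-1)$ does.
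\end{abstract}

\section{Background}

In models of winnerless competition, activity passes from one mode to another along heteroclinic orbits of a Lotka-Volterra system \cite{ARV}. Stability criteria for heteroclinic cycles were given by Hofbauer \cite{H} and by Krupa and Melbourne \cite{KM}. Afraimovich, Moses and Young \cite{AMY} treated a cyclic chain in which each saddle is connected to the next two. The unstable manifolds then form a cylinder or a M\"obius strip $\Gamma$. Their main result, \cite[Theorem 2.3]{AMY}, says that $\Gamma$ is asymptotically stable if every saddle is dissipative and the unstable manifolds lie in certain forward invariant regions.

Podvigina, Castro and Labouriau \cite{PCL} later gave sufficient conditions for the asymptotic stability of other networks with saddles on the axes. For the symmetric network of five modes, known as Rock-Paper-Scissors-Lizard-Spock, Castro, Ferreira, Garrido-da-Silva and Labouriau \cite{CFGL} removed the condition on the radial eigenvalue. Postlethwaite and Rucklidge \cite{PR} observed numerically that this network is strongly attracting outside the range of the known conditions.

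These theorems concern a small neighborhood of the network. They leave open whether sequential activity is the typical behavior of the system or only one of several. Global results are known for cycles. Chi, Hsu and Wu \cite{CHW} settled the case of three modes with equal growth rates, and Hou and Baigent \cite{HB} gave sufficient conditions for a cycle to be globally attracting. With unequal rates, even three modes can have several limit cycles besides a heteroclinic cycle \cite{HSo}. In this paper we show that $\Gamma$ attracts almost every trajectory under an explicit condition, for any number of modes, and we show how far that condition can be relaxed.

The proof rests on growth of volume. Liouville's formula in logarithmic coordinates is a classical tool for replicator equations, which correspond to equal growth rates \cite{EA,HS}; a Dulac argument for three competitors appears in \cite{DZ}. To handle unequal rates in any dimension, we follow the projected volume of moving hypersurfaces. The projection is injective because the backward flow preserves order, as in Hirsch's theory \cite{Hirsch}. We also use the familiar reduction of time averages to invariant measures and then to equilibria \cite{HS,Sch}.

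\section{Notation and Results}

We consider, on the closed positive orthant of $\mathbb{R}^n$, the flow $\phi_t$ of
\begin{equation}\label{LV}
\dot x_i=x_i\Big(\sigma_i-\sum_{j=1}^n\rho_{ij}x_j\Big),\qquad \sigma_i>0,\quad \rho_{ij}\ge0,\quad \rho_{ii}=1 .
\end{equation}
The $k$-th axis carries the equilibrium $O_k$, at which $x_k=\sigma_k$. Put
\[
\lambda_i^k=\sigma_i-\rho_{ik}\sigma_k ,
\]
so that $\lambda_k^k=0$. The eigenvalues at $O_k$ are $-\sigma_k$ and the numbers $\lambda_i^k$, $i\ne k$. Let $N_k=\{k\}\cup\{i:\lambda_i^k>0\}$. Fix $p\le n$, let $P=\{1,\dots,p\}$, and define
\[
\Gamma=\bigcup_{k\in P}W^u(O_k),
\]
where $W^u(O_k)$ is taken in the orthant and includes $O_k$. The setting of \cite{AMY} is that $p\ge5$ and, for each $k\in P$,
\begin{equation}\label{C}
\lambda_{k+1}^k>0,\quad \lambda_{k+2}^k>0\quad(\text{indices mod }p),\qquad \lambda_i^k<0\ \text{ for all other } i\ne k .
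\end{equation}
Most of our arguments need less than this.

\begin{defn}
A nonempty set $S\subseteq P$ is {\bf ordered} if its elements can be listed as $s_1,\dots,s_m$ so that $\lambda_{s_b}^{s_a}>0>\lambda_{s_a}^{s_b}$ whenever $a<b$.
\end{defn}

Our general hypothesis is that
\begin{equation}\label{Hyp}
\text{for each $k\in P$, the point $O_k$ is hyperbolic and $N_k$ is an ordered subset of $P$.}
\end{equation}
It follows from \eqref{C}, and it allows unstable manifolds of any dimension.

The \emph{face} $F_S$ is the set of points whose support $\{i:x_i>0\}$ equals $S$. It carries the $|S|$-dimensional Lebesgue measure $m_S$. We say that $\Gamma$ \emph{attracts} $x$ if $\operatorname{dist}(\phi_t(x),\Gamma)\to0$ as $t\to\infty$.

\begin{defn}
The set $\Gamma$ is {\bf almost globally stable} if it is asymptotically stable in the orthant and attracts $m_S$-almost every point of $F_S$ for every nonempty $S\subseteq P$.
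\end{defn}

When $n=p$, such a set attracts almost every point of the phase space. When $n>p$, condition \eqref{C} allows $O_{p+1}$ to be a sink, which is the reason for the restriction $S\subseteq P$; see also Remark~\ref{extra}.

Call an equilibrium \emph{mixed} if its support has at least two elements. We write $y_j=x_j/\sigma_j$ and
\[
w=1-\sum_{j=1}^n y_j .
\]
Thus $w>0$ below the hyperplane through $O_1,\dots,O_n$. For a mixed equilibrium with support $S$ we put
\[
\kappa=\min_{j\in S}\sigma_j,\qquad
\beta_j=\max_{i\in S}\frac{\lambda_i^j}{\sigma_i}\quad(j\in S),\qquad
\Psi=\sum_{j\in S}\Big(\frac{\sigma_j}{\kappa}-1\Big)\beta_jy_j .
\]
Note that $\beta_j\ge0$ and $\Psi\ge 0$, and that $\Psi=0$ if the growth rates are equal. Our main theorem is the following.

\begin{thm}\label{main}
Assume \eqref{Hyp}, and suppose that
\begin{equation}\label{G}
w>\Psi
\end{equation}
at every mixed equilibrium with support in $P$. Then $\Gamma$ is almost globally stable.

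Suppose further that the infimum $\gamma$ of $\kappa(w-\Psi)$ over these equilibria is positive, as it is when they are finite in number. Then for every nonempty $S\subseteq P$:
\begin{itemize}
\item[(a)] If $Q\subset F_S$ is compact, $U$ is a neighborhood of $\Gamma$ and $0<\gamma'<\gamma$, there is a constant $C$ such that for all $T\ge0$,
\[
m_S\{x\in Q:\ \phi_t(x)\notin U\text{ for some }t\ge T\}\le Ce^{-\gamma'T}.
\]
\item[(b)] The points of $F_S$ not attracted to $\Gamma$ form a relatively closed set of Hausdorff dimension less than $|S|$.
\end{itemize}
\end{thm}

For equal growth rates, condition \eqref{G} is also necessary, apart from a borderline case. Local and almost global stability are then the same property.

\begin{thm}\label{equal}
Assume \eqref{Hyp} and $\sigma_1=\dots=\sigma_p=\sigma$. Suppose that no mixed equilibrium with support in $P$ has $\sum_i x_i=\sigma$. Then the following are equivalent:
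\begin{itemize}
\item[(a)] $\Gamma$ is asymptotically stable;
\item[(b)] every face $F_S$, $\emptyset\ne S\subseteq P$, contains a point attracted to $\Gamma$;
\item[(c)] every mixed equilibrium with support in $P$ has $\sum_i x_i<\sigma$;
\item[(d)] $\Gamma$ is almost globally stable.
\end{itemize}
\end{thm}

The excluded parameters lie on an algebraic hypersurface: at each of them a principal minor of $(\lambda_i^j)$ of order at least two vanishes.

We next express \eqref{G} through saddle values, as in \cite{AMY}. Under \eqref{C}, let
\[
K=\frac{\max_{k\in P}\sigma_k}{\min_{k\in P}\sigma_k},\qquad
\nu_k=\frac{\min\{|\lambda_i^k|:i\in P\setminus N_k\}}{\max\{\lambda_{k+1}^k,\lambda_{k+2}^k\}},\qquad
\nu=\min_{k\in P}\nu_k .
\]
The dissipativity condition of \cite{AMY} asks that every stable eigenvalue at $O_k$ exceed every unstable one in absolute value. It implies $\nu>1$.

\begin{thm}\label{saddle}
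Assume \eqref{C}. If $\nu>1$, then $\Gamma$ is asymptotically stable. If
\[
\nu>1+3K(K-1),
\]
then $\Gamma$ is almost globally stable and conclusions (a) and (b) of Theorem~\ref{main} hold.
\end{thm}

The first sentence of the conclusion contains \cite[Theorem 2.3]{AMY}. The second shows that, for equal growth rates, dissipativity alone gives the global conclusion. Our last theorem shows that the dependence on the growth rates cannot be avoided.

\begin{thm}\label{sharp}
Let $p\ge5$, $K>1$ and $\chi>1$. There is a system \eqref{LV} with $n=p$, positive coefficients and ratio of growth rates $K$, which satisfies \eqref{C} and has a linearly stable mixed equilibrium, although
\begin{itemize}
\item[(a)] $w>0$ and $\chi w\ge\Psi$ at every mixed equilibrium;
\item[(b)] $\Gamma$ is asymptotically stable;
\item[(c)] $\nu>K(K-1)/\chi$.
\end{itemize}
If $K(K-1)\ge\chi$, the system satisfies all the hypotheses of \cite[Theorem 2.3]{AMY}.
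\end{thm}

Thus the coefficient $1$ of $\Psi$ in \eqref{G} cannot be lowered, and Theorem~\ref{equal} has no analogue for any ratio $K>1$. The threshold in Theorem~\ref{saddle} has the correct order as $K\to\infty$.

Section~\ref{faces} describes $\Gamma$ and contains two algebraic lemmas. Theorems~\ref{main}, \ref{equal} and \ref{saddle} are proved in Section~\ref{full}, where we also find the region of almost global stability for Rock-Paper-Scissors-Lizard-Spock. The construction for Theorem~\ref{sharp} is given in the appendix.

\section{Ordered Faces}\label{faces}

\subsection{Set-up}

Inequalities between vectors are meant in every component. We write $\one=(1,\dots,1)^\top$, and $|u|=\sum_iu_i$ for $u\ge0$. Put
\[
\alpha_{ij}=\frac{\rho_{ij}\sigma_j}{\sigma_i}\ge0,\qquad B_{ij}=1-\alpha_{ij}=\frac{\lambda_i^j}{\sigma_i},
\]
and let $B_S$ be the principal submatrix of $B$ on $S$. In the variables $y$, the point $O_k$ is the $k$-th unit vector and \eqref{LV} reads
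\begin{equation}\label{y}
\dot y_i=\sigma_iy_if_i(y),\qquad f(y)=\one-\alpha y=w\one+By .
\end{equation}
Where $y_i>0$ we also use $v_i=\sigma_i^{-1}\log y_i$, for which $\dot v_i=f_i$. A point of $F_S$ is an equilibrium exactly when
\begin{equation}\label{eq}
(By)_i=-w\quad\text{for all } i\in S.
\end{equation}

The derivative of $|y|$ is positive for small $y\ne0$. It is at most $\sum_i\sigma_i(y_i-y_i^2)$, and so is negative for large $y$. Hence, for all small $r>0$ and large $R$, the compact convex set
\[
X=\{y\ge0:\ r\le|y|\le R\}
\]
is forward invariant, and every nonzero trajectory enters the region $r<|y|<R$. Each $v_i$ is bounded above on $X$.

We assume \eqref{Hyp} in the rest of this section. The points $O_k$, $k\in P$, are then isolated equilibria, so the mixed equilibria with support in $P$ form a compact set.

\subsection{The Set $\Gamma$}

The next lemma is a backward time counterpart of Zeeman's extinction theorem \cite{Z}.

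\begin{lem}\label{chain}
Let $S$ be ordered, with first element $k$. If a solution lies in $X\cap F_S$ for all $t\le0$, then it tends to $O_k$ as $t\to-\infty$. In particular, the support of a mixed equilibrium is never ordered.
\end{lem}

\begin{proof}
List $S$ as $k=s_1,\dots,s_m$. We show by downward induction on $b\ge2$ that $y_{s_b}\to0$ as $t\to-\infty$. If this holds for the indices after $b$, then
\[
\frac{d}{dt}(v_{s_b}-v_k)=\sum_{a\le b}(B_{s_bs_a}-B_{ks_a})y_{s_a}+o(1).
\]
All the coefficients in the sum are positive and $|y|\ge r$. So the derivative exceeds a positive constant near $t=-\infty$, and $v_{s_b}-v_k\to-\infty$. Since $v_k$ is bounded above, $y_{s_b}\to0$. The $\alpha$-limit set is therefore a compact invariant subset of the positive $k$-th axis, that is, $\{O_k\}$.
\end{proof}

\begin{cor}\label{Gamma}
A point belongs to $\Gamma$ if and only if its support is ordered and its negative semitrajectory lies in $X$. The set $\Gamma$ is compact, and every invariant probability measure on it is a convex combination of the point masses at $O_1,\dots,O_p$.
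\end{cor}

\begin{proof}
A trajectory in $W^u(O_k)$ lies in $X$ by forward invariance. Its support is contained in $N_k$, since a positive coordinate with $\lambda_i^k<0$ would grow as $t\to-\infty$. The converse is Lemma~\ref{chain}. The points of $X$ with ordered support form a compact forward invariant set $Y$, so $\Gamma=\bigcap_{t\ge0}\phi_t(Y)$ is compact. The last assertion follows from Poincar\'e recurrence for the backward flow.
\end{proof}

\subsection{Algebraic Lemmas}

Both lemmas pass to a minimal principal submatrix with nonnegative inverse. This device comes from the theory of semimonotone matrices; see \cite{TW}. Recall that if a square matrix $A$ has the property that $Au\ge0$ implies $u\ge0$, then $A$ is invertible and $A^{-1}\ge0$.

\begin{lem}\label{alg1}
Suppose that $w>0$ at every mixed equilibrium with support in $P$. If $S\subseteq P$ and $B_S\tau\ge0$ for some nonzero $\tau\ge0$, then $S$ is ordered.
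\end{lem}

\begin{proof}
Let $S$ be a minimal counterexample. We first show that every nonzero $\tau\ge0$ with $B_S\tau\ge0$ is positive. Let $I$ be its support. If $I=\{k\}$, then $S\subseteq N_k$ is ordered, which is false. If $I$ is ordered and $|I|\ge2$, then $B_S\tau$ is negative at the first element of $I$, which is also false. So $I$ is itself a counterexample, and $I=S$.

Fix such a $\tau$. If $B_S\tau=0$, then by \eqref{eq} the point $\tau/|\tau|$ is a mixed equilibrium with $w=0$. Hence $B_S\tau\ne0$. Suppose that $B_Su\ge0$ and that $u$ has a negative component. For a suitable $s>0$, the vector $\tau+su$ is nonnegative and has a zero component. It is not zero, because $B_S(\tau+su)\ge B_S\tau$. This contradicts the first paragraph. Therefore $B_S^{-1}$ exists and is nonnegative.

The vector $u=B_S^{-1}\one$ is then positive, again by the first paragraph. Since $B_{ii}=0$ and $B_{ij}\le1$, we have $1=(B_Su)_i<|u|$. By \eqref{eq}, $y=u/(|u|-1)$ is a mixed equilibrium with $w=-1/(|u|-1)<0$, a contradiction.
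\end{proof}

\begin{lem}\label{alg2}
If $S\ne\emptyset$ and $B_S\tau>0$ for some $\tau>0$, then there are a nonempty $I\subseteq S$ and a vector $q\ge0$ with $q^\top B_I=\one^\top$.
\end{lem}

\begin{proof}
Choose a minimal nonempty $I\subseteq S$ for which $B_I\tau>0$ for some $\tau>0$. Suppose that $B_Iu\ge0$ and that $u$ has a negative component. For a suitable $s>0$, the vector $\tau+su$ is nonnegative, has a zero component, and satisfies $B_I(\tau+su)>0$. Its support contradicts the minimality of $I$. So $B_I^{-1}\ge0$, and we take $q^\top=\one^\top B_I^{-1}$.
\end{proof}

\section{The Dynamics in the Full Phase Space}\label{full}

\subsection{Local Dynamics Near $\Gamma$}

The global argument will bring almost every trajectory close to a saddle. We first make sure that it is then captured by $\Gamma$. Part (b) below is an average Lyapunov function argument, as in \cite{H}.

\begin{prop}\label{local}
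Assume \eqref{Hyp}.
\begin{itemize}
\item[(a)] If $w>0$ at every mixed equilibrium with support in $P$, then $\Gamma$ is asymptotically stable.
\item[(b)] If $B_S\tau>0$ for some nonempty $S\subseteq P$ and some $\tau>0$, then there is a nonempty $I\subseteq S$ such that $\Gamma$ attracts no point of $F_I$. In particular, $\Gamma$ is not asymptotically stable.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $U_\delta$ be the closed $\delta$-neighborhood of $\Gamma$ in the orthant. For small $\delta$ it lies in $X$. We claim that, for some $\delta>0$, every negative semitrajectory in $U_\delta$ lies in $\Gamma$.

If not, there are $\delta_m\to0$ and negative semitrajectories in $U_{\delta_m}\setminus\Gamma$. We may assume that they have a common support $S$. By Corollary~\ref{Gamma}, $S$ is not an ordered subset of $P$. Average the $m$-th semitrajectory over $[-T,0]$, and let $\mu_m$ be a weak limit point as $T\to\infty$. This is an invariant measure on $U_{\delta_m}\cap\overline{F_S}$. For $i\in S$, along the chosen sequence of times,
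\[
\int f_i\,d\mu_m=\lim\frac{v_i(0)-v_i(-T)}{T}\ge0,
\]
because $v_i$ is bounded above. A weak limit point of the $\mu_m$ is an invariant measure on $\Gamma\cap\overline{F_S}$. It therefore gives masses $\tau_k$, with $|\tau|=1$, to the points $O_k$, $k\in S\cap P$. Since $f_i(O_k)=B_{ik}$, we get $(B\tau)_i\ge0$ for all $i\in S$. By \eqref{Hyp}, $(B\tau)_i<0$ for $i>p$, so $S\subseteq P$. Now Lemma~\ref{alg1} shows that $S$ is ordered. This proves the claim.

Let $0<\epsilon\le\delta$. Suppose that trajectories starting arbitrarily near $\Gamma$ reach distance $\epsilon$ from it. The first times at which they do so tend to infinity, since $\Gamma$ is compact and invariant. A limit of the points reached lies at distance $\epsilon$ from $\Gamma$ and has its negative semitrajectory in $U_\epsilon$, contrary to the claim. So $\Gamma$ is Lyapunov stable. A trajectory starting near $\Gamma$ thus has its $\omega$-limit set in $U_\delta$. That set is invariant, so it lies in $\Gamma$ by the claim.

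(b) Take $I$ and $q$ from Lemma~\ref{alg2}. On $F_I$,
\[
\frac{d}{dt}\sum_{i\in I}q_iv_i=|q|\,w+|y| .
\]
The right side equals $1$ at every $O_k$. By Corollary~\ref{Gamma}, its time average tends to $1$ along any trajectory attracted to $\Gamma$. This is impossible in $F_I$, since the $v_i$ are bounded above. Finally, the closure of $F_I$ meets $\Gamma$.
\end{proof}

\subsection{Growth of Volume}\label{volume}

In this subsection we make no assumption on the signs of the $\lambda_i^k$. In the open orthant the system is $\dot v=f$, and its Jacobian matrix with respect to $v$ is $-\alpha\diag(x)$. Along a trajectory consider the adjoint equation
\begin{equation}\label{adj}
\dot\zeta=\diag(x)\,\alpha^\top\zeta,\qquad \zeta(0)=\one/n .
\end{equation}
Its solution is positive. The vector $\eta=\zeta/|\zeta|$ lies in the simplex $\Delta=\{\eta\ge0:|\eta|=1\}$ and satisfies
\begin{equation}\label{eta}
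\dot\eta_j=x_j(\alpha^\top\eta)_j-\theta\eta_j,\qquad \theta=\eta^\top\alpha x=\frac{d}{dt}\log|\zeta| .
\end{equation}
Equations \eqref{y} and \eqref{eta} define a semiflow on the compact set $X\times\Delta$. On this set we put
\[
D(y,\eta)=\theta-|x|=-\eta^\top Bx .
\]
Fix a compact subset $Q$ of the open orthant, and choose $X\supset Q$. For a point of $Q$ with coordinates $v$, let $\mu_{v,T}$ be the probability measure obtained by averaging over $0\le t\le T$ along $(y(t),\eta(t))$, where $\eta(0)=\one/n$.

\begin{lem}\label{vol}
There is a constant $C$ such that, for all $T>0$,
\[
\int_Q\exp\Big(T\int D\,d\mu_{v,T}\Big)\,dv\le C(1+T)^{n-1}.
\]
\end{lem}

\begin{proof}
If $n=1$, then $D=0$, so let $n\ge2$. We work in the coordinates $v$. Let $H_c=\{\sum_iv_i=c\}$, let $\pi$ be the orthogonal projection onto $H_0$, and let $G$ be the restriction of $\pi\circ\phi_T$ to $H_c$.

The map $G$ is injective. Otherwise, the difference $u(t)$ of two distinct solutions starting in $H_c$ satisfies $u(T)=s\one$, and we may take $s>0$. Each $y_j$ is an increasing function of $v_j$, so $\dot u=-\alpha\diag(\xi(t))u$ for a continuous $\xi(t)>0$. In reversed time this linear system has nonnegative coefficients. Hence $u(0)\ge s\one$, whereas $\sum_iu_i(0)=0$.

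For an invertible matrix $A$, Cramer's rule in an orthonormal basis containing $\one/\sqrt n$ gives
\[
\det(\pi A|_{H_0})=\frac{\one^\top A^{-1}\one}{n}\,\det A .
\]
Let $A$ be the derivative of $\phi_T$. By \eqref{adj}, the first factor is $|\zeta(T)|=\exp\int_0^T\theta\,dt$. By Liouville's formula, $\det A=\exp(-\int_0^T|x|\,dt)$. So the Jacobian of $G$ is $\exp\int_0^TD\,dt$.

Since $f$ is bounded on $X$, the set $G(Q\cap H_c)$ lies in a ball of radius $C'(1+T)$, with $C'$ independent of $c$ and $T$. By injectivity, the integral of the Jacobian over $Q\cap H_c$ is at most the volume of this ball. It remains to integrate over the bounded range of $c$.
\end{proof}

The function $D$ is not affine in $y$, so its averages cannot be read off from the equilibria. The point of the next lemma is that the normal $\eta$ becomes orthogonal to the vector field, and that this yields an affine lower bound for $D$.

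\begin{lem}\label{erg}
Let $\mu$ be a weak limit of measures $\mu_{v_m,T_m}$, with $v_m\in Q$ and $T_m\to\infty$. Then $\mu$ is invariant, and almost every ergodic component $\mu'$ of $\mu$ is of one of two kinds:
\begin{itemize}
\item[(i)] $y=O_k$ almost everywhere, for some $k$, and $\int D\,d\mu'=0$;
\item[(ii)] $\bar y=\int y\,d\mu'$ is a mixed equilibrium, and $\int D\,d\mu'\ge\kappa(w-\Psi)$, with the right side evaluated at $\bar y$.
\end{itemize}
\end{lem}

\begin{proof}
Invariance is the usual Krylov-Bogolyubov argument. Along a trajectory $\dot f=-\alpha\diag(x)f$, so $\zeta^\top f$ is constant. Also $\dot\zeta_j\ge x_j\zeta_j$, and the inequality of arithmetic and geometric means gives
\[
|\zeta(t)|\ge\exp\Big(\frac1n\int_0^t|x|\,ds\Big).
\]
Thus $\eta^\top f\to0$ uniformly for initial points in $Q$. Consequently $\mu$, and almost every ergodic component $\mu'$, is concentrated on the set where
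\begin{equation}\label{tangent}
0=\eta^\top f=1-\eta^\top\alpha y=w+\eta^\top By .
\end{equation}
On this set $\theta\ge(\min_j\sigma_j)\,\eta^\top\alpha y>0$.

By ergodicity, the support of $y$ is $\mu'$-almost everywhere a fixed nonempty set $S$. For $j\notin S$ we have $\dot\eta_j=-\theta\eta_j$. Invariance gives $\int\theta\eta_j\,d\mu'=0$, so $\eta$ is supported in $S$ almost everywhere. If $S=\{k\}$, then $\eta_k=1$, \eqref{tangent} gives $y=O_k$, and $D=0$. This is case (i).

Let $|S|\ge2$ and $i\in S$. By Birkhoff's theorem, $v_i(t)/t\to\int f_i\,d\mu'$ almost everywhere, and by Poincar\'e recurrence this limit is zero. Since $f_i$ is affine, $f_i(\bar y)=0$. So $\bar y$ is a mixed equilibrium with support $S$. Adding $\kappa$ times \eqref{tangent} to $D=-\sum_j\sigma_j(\eta^\top B)_jy_j$, we obtain almost everywhere
\[
D=\kappa w-\sum_{j\in S}(\sigma_j-\kappa)(\eta^\top B)_jy_j\ \ge\ \kappa w-\sum_{j\in S}(\sigma_j-\kappa)\beta_jy_j .
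\]
The last expression is affine in $y$, and integrating it gives (ii).
\end{proof}

The two lemmas give a result that holds for every pattern of connections.

\begin{thm}\label{time}
Suppose that \eqref{G} holds at every mixed equilibrium of \eqref{LV}. Then, for almost every initial point in the orthant, the fraction of $[0,T]$ spent in any given neighborhood of $\{O_1,\dots,O_n\}$ tends to $1$ as $T\to\infty$.
\end{thm}

\begin{proof}
Let $\epsilon>0$. By Lemma~\ref{vol}, the set of $v\in Q$ with $\int D\,d\mu_{v,T}\ge\epsilon$ has measure at most $C(1+T)^{n-1}e^{-\epsilon T}$. This is summable over integer $T$. Since $D$ is bounded, the Borel-Cantelli lemma gives
\[
\limsup_{T\to\infty}\int D\,d\mu_{v,T}\le0\quad\text{for almost every } v\in Q.
\]
Take such a $v$ and a limit point $\mu$ of the measures $\mu_{v,T}$. By Lemma~\ref{erg} and \eqref{G}, the integral of $D$ is zero for components of kind (i) and positive for those of kind (ii). Since $\int D\,d\mu\le0$, almost all components are of kind (i). Thus every limit point is concentrated where $y\in\{O_1,\dots,O_n\}$. Countably many sets $Q$ cover the open orthant, and the theorem follows.
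\end{proof}

\subsection{The Basin of the Heteroclinic Surface}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\Psi\ge0$, Proposition~\ref{local}(a) shows that $\Gamma$ is asymptotically stable. Let $\emptyset\ne S\subseteq P$. The restriction of \eqref{LV} to $\overline{F_S}$ is a system of the same form, and the values of $w$, $\kappa$ and $\Psi$ at its equilibria are unchanged. We apply Section~\ref{volume} to this restriction. By Theorem~\ref{time}, almost every trajectory in $F_S$ comes arbitrarily close to $\{O_k:k\in S\}\subset\Gamma$. It is therefore attracted to $\Gamma$.

(a) Choose an open neighborhood $V$ of $\Gamma$ whose positive semitrajectories stay in $U$. The set to be estimated is contained in the set $Q_T$ of points of $Q$ whose trajectories avoid $V$ during $[0,T]$. Fix $\gamma''\in(\gamma',\gamma)$. We claim that, for all large $T$,
\[
\int D\,d\mu_{v,T}\ge\gamma''\quad\text{for every } v\in Q_T .
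\]
Otherwise we obtain a limit $\mu$ as in Lemma~\ref{erg} with $\int D\,d\mu\le\gamma''$ and with no mass on $\{y\in V\}$. Almost all its components are then of kind (ii), so $\int D\,d\mu\ge\gamma$, a contradiction. The measures $dv$ and $m_S$ are comparable on $Q$. Hence Lemma~\ref{vol} gives $m_S(Q_T)\le C(1+T)^{|S|-1}e^{-\gamma''T}$ for large $T$, which proves (a).

(b) Let $Z$ be the set in question. It is relatively closed because the basin of $\Gamma$ is open. Fix one set $X$, a Lipschitz constant $L$ for the vector field on $X$, and $\epsilon>0$ such that $U_{2\epsilon}$ lies in the basin. Let $Z_0$ be a compact subset of $Z\cap\{r<|y|<R\}$. For large $T$, Gronwall's inequality shows that a point of $F_S$ within $\epsilon e^{-LT}$ of $Z_0$ is outside $U_\epsilon$ at time $T$. By (a), the $\delta$-neighborhood of $Z_0$ in $F_S$ has measure $O(\delta^{\gamma'/L})$. So $Z_0$, if nonempty, has dimension at most $|S|-\gamma'/L$. Every trajectory in $Z$ enters $r<|y|<R$. Hence $Z$ is a countable union of diffeomorphic images of such sets $Z_0$, and obeys the same bound.
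\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
Here $\Psi=0$ and $w=1-|x|/\sigma$ at the equilibria concerned, so (c) implies (d) by Theorem~\ref{main}. By definition (d) implies (a). The closure of each face in (b) meets $\Gamma$, so (a) implies (b). If (c) fails, some mixed equilibrium with support $S\subseteq P$ has $w<0$. By \eqref{eq} it satisfies $B_Sy>0$, and Proposition~\ref{local}(b) shows that (b) fails.
\end{proof}

\begin{rem}\label{extra}
Let $n>p$, assume \eqref{Hyp}, and suppose that \eqref{G} holds at all mixed equilibria, whatever their support. By Theorem~\ref{time} and Proposition~\ref{local}(a), almost every trajectory in the orthant either converges to $\Gamma$ or spends asymptotically all its time near $O_{p+1},\dots,O_n$.
\end{rem}

\subsection{Existence of Parameter Sets}

We now verify \eqref{G} for explicit sets of parameters, beginning with dissipative saddles. Assume \eqref{C}. At a mixed equilibrium with support $S\subseteq P$, put
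\[
E_j=y_j\max\{\lambda_{j+1}^j,\lambda_{j+2}^j\},\qquad j\in P,
\]
so that $E_j>0$ exactly when $j\in S$. Let $\sigma_-$ and $\sigma_+$ be the least and greatest of $\sigma_1,\dots,\sigma_p$. From \eqref{eq} and the definition of $\Psi$,
\begin{equation}\label{rows}
\sum_{j\in S}\lambda_i^jy_j=-\sigma_iw\quad(i\in S),\qquad \Psi\le\frac{K-1}{\sigma_-}\sum_{j\in S}E_j .
\end{equation}

\begin{lem}\label{diss}
If \eqref{C} holds and $\nu>1$, then $(\nu-1)\sum_{j\in S}E_j\le3\sigma_+w$ at every mixed equilibrium with support $S\subseteq P$.
\end{lem}

\begin{proof}
For $I\subseteq S$ and $j\in S$, let $a_j=|I\cap\{j+1,j+2\}|$ and $b_j=|I\setminus N_j|$. We look for a nonempty $I$ such that
\begin{equation}\label{count}
b_j\ge a_j\quad\text{and}\quad b_j\ge|I|/3\qquad\text{for all } j\in S.
\end{equation}
By Lemma~\ref{chain}, $S$ is contained in no $N_j$. There are four cases.
\begin{itemize}
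\item If $|S|\le3$, take $I=S$. Then $b_j\ge1\ge a_j$.
\item If $|S|\ge5$, take $I=S$. Then $b_j\ge|S|-3\ge\max\{2,|S|/3\}$.
\item If $|S|=4$ and $S$ contains no $N_j$, take $I=S$. Then $a_j\le1$ and $b_j\ge2$.
\item If $|S|=4$ and $S$ contains some $N_j$, rotate the indices so that $S=\{1,2,3,l\}$ with $4\le l\le p-1$. Take $I=\{1,2,l\}$. Since $l\notin N_1$, $1\notin N_2$, $1,2\notin N_3$ and $2\notin N_l$, we have $b_j\ge1\ge a_j$.
\end{itemize}
Summing the equations in \eqref{rows} over $i\in I$ and using \eqref{count}, we get
\[
w\sum_{i\in I}\sigma_i\ge\sum_{j\in S}(\nu b_j-a_j)E_j\ge\frac{(\nu-1)|I|}{3}\sum_{j\in S}E_j .
\]
Hence $w>0$, and the left side is at most $|I|\sigma_+w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{saddle}]
If $\nu>1$, Lemma~\ref{diss} gives $w>0$ at each mixed equilibrium with support in $P$, and Proposition~\ref{local}(a) applies. By compactness, $w$ is bounded away from zero on these equilibria. Lemma~\ref{diss} and \eqref{rows} also give
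\[
\Psi\le\frac{3K(K-1)}{\nu-1}\,w .
\]
If $\nu>1+3K(K-1)$, it follows that $\gamma>0$, and Theorem~\ref{main} applies.
\end{proof}

Dissipativity is not necessary. For example, let the growth rates be equal and let $\rho_{ij}+\rho_{ji}>2$ for all $i\ne j$. By \eqref{eq}, $|y|w=-y^\top By>0$ at every mixed equilibrium, so \eqref{Hyp} alone gives almost global stability. This covers cyclic chains with $N_k=\{k,\dots,k+m\}$ and $p\ge2m+1$, for any $m$.

For Rock-Paper-Scissors-Lizard-Spock we can find the whole region, up to its boundary.

\begin{prop}\label{rpsls}
Let $n=p=5$ and $\sigma_i=1$. Suppose that for every $k$,
\[
\lambda_{k+1}^k=e_1,\quad\lambda_{k+2}^k=e_2,\quad\lambda_{k-1}^k=-c_1,\quad\lambda_{k-2}^k=-c_2,
\]
where $0<e_1,e_2\le1$ and $c_1,c_2>0$. If
\begin{equation}\label{five}
c_1+c_2>e_1+e_2\quad\text{and}\quad c_1c_2^2>e_1e_2^2,
\end{equation}
then $\Gamma$ is almost globally stable. If either inequality is strictly reversed, then $\Gamma$ is not asymptotically stable.
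\end{prop}

In \cite{CFGL,PR} the subscripts $1$ and $2$ are written $B$ and $A$. The result of \cite{CFGL} is local stability for $e_1<e_2<\min\{c_1,c_2\}$.

\begin{proof}
If the first inequality is reversed, then $B\one>0$. If the second is reversed, the inequalities $e_2\tau_4>c_1\tau_2$, $e_1\tau_1>c_2\tau_4$, $e_2\tau_2>c_2\tau_1$ have a positive solution, that is, $B_{\{1,2,4\}}\tau>0$. In both cases Proposition~\ref{local}(b) applies.

Assume \eqref{five}. By Theorem~\ref{main}, it is enough to show that $w>0$ at each mixed equilibrium. Up to rotation, its support $S$ is $P$, $\{1,2,4\}$ or $I=\{1,2,3,4\}$, since the other subsets are ordered. For $q\ge0$ supported in $S$, \eqref{eq} gives $|q|w=-q^\top By$. If $S=P$, take $q=\one$. For the other two cases,
\[
B_I=\begin{pmatrix}0&-c_1&-c_2&e_2\\ e_1&0&-c_1&-c_2\\ e_2&e_1&0&-c_1\\ -c_2&e_2&e_1&0\end{pmatrix},
\qquad
\begin{aligned}
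(c_2^2,\,c_2e_2,\,0,\,e_1e_2)B_I&=(0,-d,a,0),\\
(c_1c_2,\,0,\,c_2e_2,\,e_2^2)B_I&=(0,b,-d,0),
\end{aligned}
\]
where
\[
d=c_1c_2^2-e_1e_2^2>0,\qquad a=e_1^2e_2-c_2^3-c_1c_2e_2,\qquad b=c_2e_1e_2+e_2^3-c_1^2c_2 .
\]
The first identity settles $S=\{1,2,4\}$. One of the two settles $S=I$, unless $a>0$ and $b>0$.

To exclude this possibility, use homogeneity to set $e_2=1$, and write $s=c_2$. The inequalities $a,b>0$ become
\[
e_1^2>s^3+c_1s,\qquad c_1^2<e_1+1/s .
\]
If $s\le1$, then $e_1<c_1s^2$ gives $e_1^2<s^4c_1^2<s^4e_1+s^3<c_1s+s^3$, a contradiction. If $s>1$, then $e_1<c_1+s-1$ gives $c_1^2<c_1+s$, and so
\[
s^3+c_1s<(c_1+s-1)^2<c_1+s+2c_1(s-1)+(s-1)^2 .
\]
This simplifies to $c_1>s^2+1$, which contradicts $c_1(c_1-1)<s$.
\end{proof}

\section{Conclusion}

Under condition \eqref{G}, almost every state of the $p$ modes is drawn to the heteroclinic attractor of \cite{AMY}. For equal growth rates and generic inhibition coefficients, this happens as soon as the attractor is locally stable. For unequal rates, a stable steady state with several active modes can coexist with it. To exclude this by saddle values alone, for widely different rates, they must be of order $K^2$.

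Two questions are not settled here. Theorem~\ref{equal} does not decide the borderline case in which the least value of $w$ at a mixed equilibrium is zero. Also, although the constant in \eqref{G} is optimal, we have located the best threshold for $\nu$ only between $K(K-1)$ and $1+3K(K-1)$.

\appendix
\section{A Second Attractor}

We prove Theorem~\ref{sharp}. The stable equilibrium will have support $S=\{1,2,3,5\}$, with two fast and two slow modes. Put $\sigma_1=\sigma_5=K$ and $\sigma_i=1$ for all other $i$, and let $\sigma_S=(K,1,1,K)^\top$. Choose $a\in(1,K)$ and $b>0$ such that
\begin{equation}\label{ab}
b(a-1)>1,\qquad \frac ab>\frac{K(K-1)}{\chi}.
\end{equation}
This is possible with $a$ close to $K$ and $b$ close to $1/(a-1)$. Write $c=1+b$, and consider the matrix, indexed by $S$,
\[
M^0=\begin{pmatrix}0&0&-K&0\\ b&0&-c&0\\ b&0&0&-c\\ -a&a-K&0&0\end{pmatrix},\qquad M^0\one=-\sigma_S .
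\]
For a matrix $A$ indexed by $S$ and a probability vector $z$ on $S$, let $J(A,z)$ be the restriction to $z^\perp$ of
\[
\Big(\mathrm{Id}-\frac{\sigma_Sz^\top}{z^\top\sigma_S}\Big)A .
\]
This operator maps $z^\perp$ to itself, and its spectrum depends continuously on $(A,z)$.

\begin{lem}\label{hurwitz}
If $(A,z)$ is close to $(M^0,z^0)$, where $z^0=(0,1,0,0)^\top$, then all eigenvalues of $J(A,z)$ have negative real part.
\end{lem}

\begin{proof}
In the coordinates $1,3,5$,
\[
J(M^0,z^0)=\begin{pmatrix}-Kb&Kb&0\\ 0&c&-c\\ -a-Kb&Kc&0\end{pmatrix}.
\]
Its characteristic polynomial is $\xi^3+h_1\xi^2+h_2\xi+h_3$, with
\[
h_1=Kb-c,\qquad h_2=Kc>0,\qquad h_3=Kbc(K-a)>0 .
\]
By \eqref{ab}, $h_1h_2-h_3=Kc\,(b(a-1)-1)>0$. The Routh-Hurwitz criterion and continuity give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
\emph{The parameters.} For small $\delta>0$, define a $p\times p$ matrix $M$ with zero diagonal. Keep the nonzero entries of $M^0$; their signs agree with \eqref{C} for every $p\ge5$. For the other off-diagonal entries put
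\[
M_{ij}=\begin{cases}\delta^2\sigma_i&\text{if } i\in\{j+1,j+2\}\pmod p,\\ -\delta&\text{otherwise, if } i,j\in S,\\ -(K+1)&\text{in the remaining cases.}\end{cases}
\]
Then change the negative entries $M_{13}$, $M_{23}$, $M_{35}$, $M_{52}$ by $O(\delta)$ so that $M_S\one=-\sigma_S$. Fix a positive probability vector $z$ close to $z^0$, so that Lemma~\ref{hurwitz} applies to $(M_S,z)$. For small $\epsilon>0$, chosen last, let $y^*=(1-\epsilon)z\in F_S$ and
\[
\lambda_i^j=\begin{cases}\epsilon M_{ij}/y_j^*&\text{if } j\in S,\\ \epsilon M_{ij}&\text{if } j\notin S,\end{cases}
\qquad \rho_{ij}=\frac{\sigma_i-\lambda_i^j}{\sigma_j}.
\]
All the $\lambda_i^j$ are $O(\epsilon)$, so the $\rho_{ij}$ are positive, and \eqref{C} holds. For small $\delta$,
\begin{equation}\label{nus}
\nu_1=\frac ab,\qquad \nu_j\ge\frac1{K\delta}\quad(j\ne1).
\end{equation}
Together with \eqref{ab}, this proves (c).

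\emph{The stable equilibrium.} At $y^*$ we have $w=\epsilon$ and
\[
\sigma_if_i(y^*)=\epsilon\Big(\sigma_i+\sum_{j\in S}M_{ij}\Big).
\]
This vanishes for $i\in S$, so $y^*$ is an equilibrium. For $i\notin S$ it is an eigenvalue transverse to $F_S$. Since $M_{i1}=-(K+1)$, it is at most $\epsilon(-K+2\delta^2)<0$.

Within $F_S$, in the coordinates $\log y_i$, the linearization at $y^*$ is $\epsilon M_S-(1-\epsilon)\sigma_Sz^\top$. In the splitting $\mathbb{R}\sigma_S\oplus z^\perp$ it has the form
\[
\begin{pmatrix}-z^\top\sigma_S+O(\epsilon)&O(\epsilon)\\ O(\epsilon)&\epsilon J(M_S,z)\end{pmatrix}.
\]
One eigenvalue tends to $-z^\top\sigma_S$ as $\epsilon\to0$. The characteristic polynomial, evaluated at $\epsilon\xi$ and divided by $\epsilon^3$, tends to $z^\top\sigma_S\det(\xi-J(M_S,z))$. So the other three eigenvalues, divided by $\epsilon$, tend to those of $J(M_S,z)$. By Lemma~\ref{hurwitz}, $y^*$ is linearly stable for small $\epsilon$.

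\emph{The inequalities at mixed equilibria.} Consider any mixed equilibrium, with support $I$. Put $E'=\sum_{j\ne1}E_j$ and $w_+=\max\{w,0\}$. For each $j\in I$ there is an $i\in I\setminus N_j$, by Lemma~\ref{chain}. The $i$-th equation in \eqref{rows} gives
\[
\nu_jE_j\le Kw_++\sum_{l\ne j}E_l .
\]
By \eqref{nus}, it follows that
\[
\frac abE_1\le Kw_++E',\qquad E'\le pK\delta\,(Kw_++E_1+E').
\]
For small $\delta$ these inequalities yield
\[
0<E_1+E'\le\Big(\frac{Kb}{a}+C\delta\Big)w_+ ,
\]
where $C$ depends only on $p$, $K$, $a$ and $b$. Thus $w>0$. By \eqref{rows} and \eqref{ab}, $\Psi\le(K-1)(Kb/a+C\delta)w\le\chi w$ if $\delta$ was chosen small enough. This proves (a), and (b) follows from Proposition~\ref{local}(a).

\emph{The hypotheses of \cite{AMY}.} Let $K(K-1)\ge\chi$. Then $\nu>1$. The unstable eigenvalues at $O_k$ are also smaller than $\sigma_k$ for small $\epsilon$, so every saddle is dissipative. By construction $\lambda_{k+1}^k/\sigma_{k+1}=\lambda_{k+2}^k/\sigma_{k+2}$ for each $k$, that is, $\sigma_{k+1}/\rho_{k+1,k}=\sigma_{k+2}/\rho_{k+2,k}$. It is shown in \cite[Section 3]{AMY} that the inequality $\le$ between these two ratios provides the forward invariant regions required there.
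\end{proof}

\end{document}
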